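\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Acal}{\mathcal A}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}
\title{A Normal Form for Marked Generalized Cusps}
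\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballas, Cooper and Leitner gave three descriptions of the moduli space of marked generalized cusps: by a character and a quadratic form, by weights, and by a quadratic and a cubic differential. We deduce all three from one normal form for the holonomy and one use of the spectral theorem. The normal form varies continuously, so the moduli space lifts to the representation variety. This answers a question of theirs.
\end{abstract}

\maketitle

A \emph{generalized cusp} is a properly convex projective $n$-manifold $C\cong M\times[0,\infty)$, where $M$ is a closed Euclidean manifold and there is no line segment in $\partial C$. The basic example is a horoball modulo a lattice of parabolics. When $M$ is a torus, the holonomy extends to an affine action of $V=\RR^{n-1}$ that has a strictly convex hypersurface as an orbit.

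The moduli space of marked generalized cusps was determined by Ballas, Cooper and Leitner \cite{BCL2}. Their proof starts from the list of groups in \cite{BCL1}, joins these into a family over a blown-up Weyl chamber, and computes stabilizers. It recovers a cusp from its cubic differential by finding the local maxima of the cubic on a sphere. They suggest that differential geometry might give a better argument.

Here is such an argument. The hypersurface has a preferred transverse vector $N$, whose derivative in the direction $u$ is $\varpi u$ for a constant $\varpi\ge0$. In the resulting frame, the matrix entries of the Lie algebra are read off from the quadratic differential, the cubic differential, and $\varpi$. These data therefore determine the cusp, and do so continuously. After a simple modification the matrices are symmetric and still commute, and diagonalizing them gives the weights.

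\section{Summary of results}

Throughout $n\ge2$. Affine space is $\Ab^n=\RR^n\times1\subset\RR^{n+1}$, its space of directions is $E=\RR^n\times0$, and $\Aff(n)\subset\GL(n+1,\RR)$. We write $\Sym^kV$ for the homogeneous polynomials of degree $k$ on $V$, and identify these with symmetric multilinear forms, so that $c(v)=c(v,v,v)$ for a cubic. The positive definite forms of determinant one make up $\Pcal\subset\Sym^2V$.

A \emph{marked translation group} is a continuous homomorphism $\rho:V\to\Aff(n)$ that preserves a closed convex set $\Omega\subset\Ab^n$ with non-empty interior, such that $V$ acts simply transitively on $\partial\Omega$ and $\partial\Omega$ contains no segment. A \emph{basepoint} is a point of $\partial\Omega$ for some such $\Omega$. We write $\rho(v)=\exp\phi_v$, where the $\phi_v$ commute, are linear in $v$, and have image in $E$. The topology on homomorphisms is that of the linear maps $\phi$. The space of conjugacy classes of marked translation groups, with the quotient topology, is $\Rep_n$.

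Following \cite{BCL2}, we give cusps their natural affine structures. The moduli space $\Tcal(C)$ is the space of developing maps of generalized cusp structures on $C$, with the compact-open topology, modulo affine maps, homotopy of the marking, and passing to a smaller cusp. When $M=V/\ZZ^{n-1}$ it is denoted $\Tcal_n$. One earlier result is needed in order to define the invariants of a cusp. It is contained in \cite[Theorem 0.1 and the discussion after it]{BCL1}, which builds on \cite[Theorem 6.3]{CLT}.
\begin{itemize}
\item[(H)] \emph{Every generalized cusp is equivalent to an affine manifold $\Omega/\Gamma$, where $\Omega$ is as above for a marked translation group $\rho$, and $\rho(\ZZ^{n-1})$ is the translation lattice of the Bieberbach group $\Gamma$.}
\end{itemize}
We use (H) only to pass from cusps to representations. Everything about $\Rep_n$ is proved from the definition. In particular the list of translation groups is not assumed; it comes out of Proposition \ref{exist}.

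Let $b$ be a basepoint for $\rho$. Let $\tau\ne0$ be a linear functional on $\RR^{n+1}$ with $\tau(b)=0$ and $\tau\ge0$ on $\Omega$. The \emph{height function} is
\begin{equation}\label{height}
h_\rho(v)=\tau(\rho(v)b)=\tfrac12\beta(v)+\tfrac16c(v)+O(|v|^4),\qquad \beta\in\Sym^2V,\quad c\in\Sym^3V.
\end{equation}
We always scale $\tau$ so that $\beta\in\Pcal$; see Lemma \ref{convex}. There are three invariants.

The \emph{complete invariant} is $\eta(\rho)=(\chi,\beta)$, where $\chi=\trace\circ\rho$. Its set of values is $X_n$. Characters have the topology of uniform convergence on compact sets.

The \emph{weight data} is $\nu(\rho)=([\xi_1,\dots,\xi_n],\beta)$, where $\xi_i\in V^*$ and the $\xi_i(v)$ are the eigenvalues of $\phi_v|E$. We will see that these are real. The unordered tuple lies in the symmetric product $\SP^nV^*$. Let $\Rcal_n\subset\SP^nV^*\times\Pcal$ be defined by
\begin{equation}\label{weights}
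\exists\ \varpi\ge0\quad\forall\ i\ne j\qquad\langle\xi_i,\xi_j\rangle=-\varpi,
\end{equation}
where the inner product is dual to $\beta$. Let $F_n\subset \SP^nV^*$ be the fiber of $\Rcal_n$ over the standard form. Let $U_n\subset\GL(V)$ consist of the upper triangular matrices with positive diagonal and determinant one.\footnote{In \cite[Theorem 1.2]{BCL2} these matrices are called unipotent. The larger group is needed for $A\mapsto A^tA$ to map onto $\Pcal$.}

The \emph{shape invariant} is $J(\rho)=\beta+c/3$, which is twice the $3$-jet of $h_\rho$. To describe its values, define $K_u:V\to V$ by $\beta(K_uv,w)=c(u,v,w)$. Let $\Ncal_n$ be the space of triples $(\beta,c,\varpi)\in\Pcal\times\Sym^3V\times[0,\infty)$ such that
\begin{equation}\label{gauss}
[K_u,K_v]\,w=\varpi\bigl(\beta(u,w)v-\beta(v,w)u\bigr)\qquad\text{for all }u,v,w\in V.
\end{equation}
Set $\Jcal_n=\{\beta+c/3:(\beta,c,\varpi)\in\Ncal_n\}$. In \cite{BCL2} this set is given by a parameterization, and the appendix checks that the two definitions agree.

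\begin{theorem}[{\cite[Theorems 1.1, 1.2, 1.3]{BCL2}}]\label{main}
The holonomy $\hol:\Tcal_n\to\Rep_n$ is a homeomorphism, and:
\begin{itemize}
\item[(a)] $\eta:\Tcal_n\to X_n$ is a homeomorphism.
\item[(b)] $\nu:\Tcal_n\to\Rcal_n$ is a homeomorphism onto a semi-algebraic set. The holonomy is diagonalizable exactly when $\varpi>0$. The map $U_n\times F_n\to\Rcal_n$ that sends $(A,[\xi_i])$ to $([\xi_i\circ A],A^tA)$ is a bundle isomorphism.
\item[(c)] For $n\ge3$, the map $J:\Tcal_n\to\Jcal_n$ is a homeomorphism, and $\Jcal_n\to\Pcal$ is a trivial bundle whose fiber is a closed cone in $\Sym^3V$.
\end{itemize}
\end{theorem}

We prove this together with the next result. Whether a lift exists is left open in \cite[Section 1]{BCL2}.

\begin{theorem}\label{lift}
For $(\beta,c,\varpi)\in\Ncal_n$, define $\rho(u)=\exp\phi_u$ on $V\oplus\RR\oplus\RR$ by
\begin{equation}\label{normal}
\phi_u=\begin{pmatrix}K_u&\varpi u&u\\ \beta(u,\cdot)&0&0\\0&0&0\end{pmatrix}.
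\end{equation}
This gives a homeomorphism $\Ncal_n\to\Rep_n$. Hence $\Tcal_n$ lifts continuously to $\Hom(\ZZ^{n-1},\Aff(n))$.
\end{theorem}

Several further results of \cite{BCL2} follow quickly. We do not revisit the stratification by type, the failure of $\Tcal_n$ to be a manifold, or affine spheres.

\begin{corollary}\label{dense}
$\Tcal_n$ is contractible, and the diagonalizable cusps are dense in it.
\end{corollary}

In general $M=V/G$, where $G$ is a group of affine maps with translation subgroup $\ZZ^{n-1}$ and finite linear part $F\subset\GL(n-1,\ZZ)$.

\begin{theorem}[{\cite[Theorem 1.6]{BCL2}}]\label{nottorus}
The holonomy of the torus cover maps $\Tcal(M\times[0,\infty))$ homeomorphically onto the set of $[\rho]\in\Rep_n$ with $[\rho\circ A]=[\rho]$ for all $A\in F$. This set corresponds to the triples in which $\beta$ and $c$ are $F$-invariant.
\end{theorem}

When $n=3$, identify $V$ with $\CC$. For $\operatorname{Im}w>0$, let $A_w\in U_3$ be the matrix whose M\"obius transformation takes $w$ to $i$.

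\begin{theorem}[{\cite[Theorem 1.7]{BCL2}}]\label{three}
The formula $J=\bigl(|z|^2+\operatorname{Re}(hz^3+rz|z|^2)\bigr)\circ A_w$ defines a homeomorphism
$$\Tcal_3\cong\{(w,h,r)\in\CC^3:\ \operatorname{Im}w>0,\ \ |r|\le3|h|\}.$$
The non-diagonalizable cusps are those with $|r|=3|h|$.
\end{theorem}

Much of the algebra below has been used in other settings. Equation \eqref{gauss} is the Gauss equation of affine differential geometry \cite{NS} for a flat metric. Opozda \cite{Op} studies it under the name of constant sectional $K$-curvature. Flat hypersurfaces with parallel cubic form were classified by Li and Wang \cite{LW} for a radial transversal, and by Xu and Lei \cite{XL} for a constant one. The latter diagonalize the $K_u$ and integrate, as we do when $\varpi=0$. Passing to an algebra with unit, one dimension higher, is a device found in \cite{Hil,Fox,Kob}. The orthogonal decomposition of a cubic with commuting slices is in \cite{BDHR,Koi}. The use of a cyclic vector for a commutative algebra of matrices is familiar from \cite{HT}. Formula \eqref{cubic}, and the reading of \eqref{weights} as orthogonality in $V\oplus\RR$, are from \cite{BCL2}. What is added here is Lemma \ref{normalform}. It obtains the transversal directly from the group, with a scaling that stays regular at $\varpi=0$.

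Section 2 establishes the normal form. Section 3 diagonalizes it and shows that every triple occurs. Section 4 proves the results above, except for Theorem \ref{three}, which is in Section 5. Two routine verifications are left to the appendix.

\section{The Normal Form}

Let $\rho$ be a marked translation group with basepoint $b\in\partial\Omega$. The following standard facts about convex sets are proved in the appendix.

\begin{lemma}\label{convex}
The map $v\mapsto\rho(v)b$ is a smooth embedding onto $\partial\Omega$. The function $h_\rho$ is unbounded, and its Hessian at $0$ is positive definite.
\end{lemma}

Identify $v\in V$ with the tangent vector $\phi_vb$, so that $V=E\cap\ker\tau$. Expanding the exponential in \eqref{height} gives
$$\beta(u,v)=\tau(\phi_u\phi_vb),\qquad c(u,v,w)=\tau(\phi_u\phi_v\phi_wb).$$
The functional $\tau$ is determined by $\rho$ and $b$, because it vanishes on $V\oplus\RR b$ and makes $\beta\in\Pcal$. So is $\Omega$, because a closed convex set is the intersection of its supporting half-spaces:
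\begin{equation}\label{halfspaces}
\Omega=\{x\in\Ab^n:\ \tau(\rho(v)x)\ge0\ \text{ for all }v\in V\}.
\end{equation}

\begin{lemma}\label{normalform}
There is a unique $N\in E$ with $\tau(N)=1$ and $\tau(\phi_uN)=0$ for all $u$. There is a unique $\varpi\in\RR$ such that for all $u,v\in V$
\begin{equation}\label{frame}
\phi_ub=u,\qquad\phi_uv=K_uv+\beta(u,v)N,\qquad\phi_uN=\varpi u.
\end{equation}
Moreover $(\beta,c,\varpi)\in\Ncal_n$, and $\rho$ is conjugate in $\Aff(n)$ to the representation \eqref{normal}.
\end{lemma}

\begin{proof}
Start with any $N\in E$ that has $\tau(N)=1$. Adding $v\in V$ to $N$ changes the functional $u\mapsto\tau(\phi_uN)$ by $\beta(\cdot,v)$. Since $\beta$ is non-degenerate, exactly one choice makes this functional zero.

If $x=v+tN\in E$, then $\tau(x)=t$ and $\tau(\phi_wx)=\beta(v,w)$. Thus these numbers, for $w\in V$, determine $x$. For $x=\phi_uv$ they are $\beta(u,v)$ and $c(u,v,w)$, which gives the second equation of \eqref{frame}. The first is our identification.

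For the third, choose $z\in V$ with $\beta(z)=1$ and set $Y=\phi_z^2-\phi_{K_zz}$. Then $Yb=N$, and $Y$ commutes with every $\phi_v$. Hence $\tau(Yv)=\tau(\phi_vN)=0$ for $v\in V$. Put $\varpi=\tau(YN)$. Then
$$\tau(\phi_w\phi_uN)=\tau(Y\phi_wu)=\tau\bigl(Y(K_wu+\beta(w,u)N)\bigr)=\varpi\beta(u,w).$$
Together with $\tau(\phi_uN)=0$, this gives $\phi_uN=\varpi u$. So $\phi_u$ has the matrix \eqref{normal} in the decomposition $V\oplus\RR N\oplus\RR b$, and this change of basis is affine.

For any operators given by \eqref{frame}, the vectors $\phi_u\phi_vb$ and $\phi_u\phi_vN$ are symmetric in $u$ and $v$, while
$$\phi_u\phi_vw=K_uK_vw+\varpi\beta(v,w)u+c(u,v,w)N.$$
Hence \emph{these operators commute if and only if \eqref{gauss} holds.}

It remains to show that $\varpi\ge0$. Every $\phi_u$ kills $N-\varpi b$, so $\rho$ fixes this vector. Hence $\tau(\rho(v)N)=1+\varpi h_\rho(v)$, and
$$\tau\bigl(\rho(v)(b+tN)\bigr)=t+(1+t\varpi)h_\rho(v).$$
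Suppose $\varpi<0$. By \eqref{halfspaces}, the point $b+tN$ lies in $\Omega$ for $t=-1/\varpi$. It does not for any larger $t$, since $h_\rho$ is unbounded. So the fixed point $b-N/\varpi$ lies on $\partial\Omega$, where the action is free. This is a contradiction.
\end{proof}

\begin{lemma}\label{basepoint}
Any two basepoints of $\rho$ differ by an element of $\Aff(n)$ that centralizes $\rho$. Consequently $(\beta,c,\varpi)$ depends only on the conjugacy class of $\rho$. The map $\beta:\Rep_n\to\Pcal$ is continuous.
\end{lemma}

\begin{proof}
Let $\Acal$ be the commutative algebra generated by the identity and the $\phi_v$. Call $x\in\Ab^n$ \emph{cyclic} if $\Acal x=\RR^{n+1}$. By \eqref{frame} every basepoint $b$ is cyclic. If $x$ is also cyclic, write $x=gb$ with $g\in\Acal$. The image of $g$ is $g\Acal b=\Acal x$, so $g$ is invertible. It preserves $E$ and takes $b$ to $x$, so $g\in\Aff(n)$. This proves the first statement. It also shows that every cyclic point is a basepoint, with convex set $g\Omega$.

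Being cyclic is an open condition on $\phi$, so $b$ is a basepoint for all marked translation groups near $\rho$. The hyperplane $\ker\tau$, spanned by $b$ and the $\phi_vb$, then varies continuously. Hence so does $\beta$.
\end{proof}

\section{The Weights}

By the proof of Lemma \ref{normalform}, the matrices \eqref{normal} of any triple in $\Ncal_n$ commute, and so define a representation of $V$.

\begin{proposition}\label{spectral}
This representation has real weights $\xi_1,\dots,\xi_n\in V^*$ on $E$. The map $(\beta,c,\varpi)\mapsto([\xi_1,\dots,\xi_n],\beta)$ is a bijection $\Ncal_n\to\Rcal_n$. Its inverse is continuous, and is given by
\begin{equation}\label{cubic}
\varpi=-\langle\xi_1,\xi_2\rangle,\qquad c=\sum_{\xi_i\ne0}\frac{\xi_i^3}{\langle\xi_i,\xi_i\rangle+\varpi}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\beta\in\Pcal$ and $\varpi\ge0$, and set $s=\sqrt\varpi$. Extend $\beta$ to an inner product on $W=V\oplus\RR e$ in which $e$ is a unit vector orthogonal to $V$. A cubic $c$ on $V$ defines a commutative product on $W$ by
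$$u\cdot v=K_uv+s\beta(u,v)e\quad(u,v\in V),\qquad e\cdot x=sx\quad(x\in W).$$
The products that arise are exactly those for which $\langle x\cdot y,z\rangle$ is totally symmetric and $e\cdot x=sx$. The cubic is recovered as $c(v)=\langle v\cdot v,v\rangle$.

Let $L_x$ be multiplication by $x$, which is self-adjoint. For $u\in V$, compare
$$L_u=\begin{pmatrix}K_u&su\\ s\beta(u,\cdot)&0\end{pmatrix}\qquad\text{and}\qquad\phi_u|E=\begin{pmatrix}K_u&s^2u\\ \beta(u,\cdot)&0\end{pmatrix}.$$
If $s>0$ these are conjugate by the map $v+tN\mapsto v+tse$. If $s=0$ they are block triangular with the same diagonal blocks. So they always have the same eigenvalues. Also $L_uL_ve=s\,u\cdot v$ and
$$L_uL_vw=K_uK_vw+\varpi\beta(v,w)u+s\,c(u,v,w)e.$$
Since $L_e$ is scalar, the $L_x$ commute if and only if \eqref{gauss} holds.

Suppose they commute. Then they have a common orthonormal basis of eigenvectors $f_1,\dots,f_n$. The product $f_i\cdot f_j$ is a multiple both of $f_i$ and of $f_j$, so
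\begin{equation}\label{diagonal}
f_i\cdot f_j=\delta_{ij}\lambda_if_i
\end{equation}
for some $\lambda_i\in\RR$. Put $w_i=\lambda_if_i$, so that $L_xf_i=\langle w_i,x\rangle f_i$. Taking $x\in V$ shows that the weights are $\xi_i=\langle w_i,\cdot\rangle|_V$. Taking $x=e$ shows that $\langle w_i,e\rangle=s$. Therefore
$$\langle\xi_i,\xi_j\rangle+\varpi=\langle w_i,w_j\rangle=\delta_{ij}\lambda_i^2,\qquad c(v)=\sum_i\lambda_i\langle f_i,v\rangle^3.$$
This proves \eqref{weights} and \eqref{cubic}. In particular the map is injective.

Conversely, take a point of $\Rcal_n$, with its $\beta$ and $\varpi$, and let $v_i\in V$ be dual to $\xi_i$. By \eqref{weights} the $n$ vectors $w_i=v_i+se$ are pairwise orthogonal, so $w_i=\lambda_if_i$ for some orthonormal basis of $W$. Define a product by \eqref{diagonal}. Then $\langle x\cdot y,z\rangle$ is symmetric, $e\cdot f_i=\langle w_i,e\rangle f_i=sf_i$, and the $L_x$ commute. So this product comes from a triple in $\Ncal_n$, whose weights are the $\xi_i$.

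Finally, by the Cauchy--Schwarz inequality, the $i$-th term of the sum in \eqref{cubic} has absolute value at most $|\xi_i(v)|\,\beta(v)$ at $v$. Hence it extends continuously by zero where $\xi_i=0$.
\end{proof}

For the representation \eqref{normal}, let $N$ and $b$ denote the last two basis vectors, so that \eqref{frame} holds.

\begin{proposition}\label{exist}
For each $(\beta,c,\varpi)\in\Ncal_n$, the representation $\rho$ in \eqref{normal} is a marked translation group with basepoint $b$ and triple $(\beta,c,\varpi)$. It is diagonalizable if and only if $\varpi>0$. The map
\begin{equation}\label{dev}
\dev(v,t)=\rho(v)(b+tN)
\end{equation}
is a $\rho$-equivariant diffeomorphism $V\times[0,\infty)\to\Omega$.
\end{proposition}

\begin{proof}
We keep the notation of the last proof.

\textbf{Case 1:} $\varpi>0$. Take the fixed point $b-N/\varpi$ as origin. This identifies $\Ab^n$ with $E$, and then with $W$ by $v+tN\mapsto v+tse$. Now $\phi_u$ becomes $L_u$, and $b$ becomes $e/s$. Since $\lambda_i\langle f_i,e\rangle=s$, every $\lambda_i$ is non-zero, and $e/s=\sum f_i/\lambda_i$.

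Use coordinates $x_i$ for the basis $f_i/\lambda_i$. Then $b=(1,\dots,1)$ and $\rho(v)=\Diag(\exp\xi_i(v))$. The vector $v\in V$ has coordinates $\xi_i(v)$, and $V=e^\perp$ is the hyperplane $\sum\lambda_i^{-2}x_i=0$. So the orbit of $b$ is the boundary of the closed set
$$\Omega=\Bigl\{x\in(0,\infty)^n:\ \sum\lambda_i^{-2}\log x_i\ge0\Bigr\}.$$
Since $\log$ is strictly concave, $\Omega$ is convex and $\partial\Omega$ contains no segment. In these coordinates $\dev(v,t)=(1+\varpi t)\rho(v)b$, which is a diffeomorphism onto $\Omega$.

\textbf{Case 2:} $\varpi=0$. Every $L_x$ kills $e$, so we may take $f_n=e$. Then $f_1,\dots,f_{n-1}$ is a basis of $V$. For $v=\sum y_if_i$ we have $\phi_vf_i=\lambda_iy_if_i+y_iN$ and $\phi_vN=0$. Summing the exponential series gives
$$\rho(v)b=b+\sum z_if_i+\Bigl(\sum g_i(z_i)\Bigr)N,$$
where
$$z_i=\frac{\exp(\lambda_iy_i)-1}{\lambda_i},\qquad g_i(z)=\frac{\lambda_iz-\log(1+\lambda_iz)}{\lambda_i^2}.$$
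If $\lambda_i=0$, these mean $z_i=y_i$ and $g_i(z)=z^2/2$. The map $y_i\mapsto z_i$ is a diffeomorphism onto the interval $1+\lambda_iz>0$. On this interval $g_i''=(1+\lambda_iz)^{-2}>0$, and $g_i\to\infty$ at both ends. So the orbit is the graph of a strictly convex function, and the region $\Omega$ on and above it is closed. Here $\dev(v,t)=\rho(v)b+tN$, which is a diffeomorphism onto $\Omega$. The vector $N$ lies both in the common kernel of the $\phi_u$ and in the span of their images, so $\rho$ is not diagonalizable.

In both cases \eqref{frame} shows that $\tau$ is the $N$-coordinate, and that Lemma \ref{normalform} returns the given triple.
\end{proof}

\section{Topology of the Moduli Space}

By Lemmas \ref{normalform} and \ref{basepoint} and Proposition \ref{exist}, the normal form is a bijection $\Ncal_n\to\Rep_n$. By Proposition \ref{spectral}, so is $\nu:\Rep_n\to\Rcal_n$. We now bring in $X_n$ and $\Tcal_n$.

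\begin{lemma}\label{character}
The map $[\xi_1,\dots,\xi_n]\mapsto\chi=1+\sum\exp\xi_i$ is a homeomorphism from $\SP^nV^*$ onto its image. Hence it induces a homeomorphism $\Rcal_n\to X_n$ that takes $\nu(\rho)$ to $\eta(\rho)$.
\end{lemma}

\begin{proof}
The map is continuous. It is injective because the exponentials of distinct linear functionals are linearly independent. Suppose $\chi_k\to\chi$ in the image. Every weight $\xi$ of $\chi_k$ satisfies $|\xi(v)|\le\log(\chi_k(v)+\chi_k(-v))$, so the tuples of weights are bounded. Each limit point of these tuples has character $\chi$. By injectivity they converge to the weights of $\chi$.
\end{proof}

\begin{lemma}\label{holonomy}
The map $\hol:\Tcal_n\to\Rep_n$ is a well-defined continuous bijection.
\end{lemma}

\begin{proof}
By (H), the holonomy $\ZZ^{n-1}\to\Aff(n)$ extends to a marked translation group $\rho$. The eigenvalues of $\phi_v$ are real, so $\phi_v$ is the principal logarithm of $\rho(v)$. Thus the extension is unique, and is a continuous function of the holonomy. The holonomy of $g\in\ZZ^{n-1}$ is in turn a continuous function of the developing map. Indeed it takes $\dev(p_j)$ to $\dev(gp_j)$, and we may choose $p_0,\dots,p_n$ with affinely independent images.

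Surjectivity follows from \eqref{dev}. Suppose two marked cusps have conjugate holonomy, and replace both by equivalent cusps as in (H). By Lemma \ref{basepoint}, after an affine map they have the same $\rho$ and a common basepoint. By \eqref{halfspaces} they then have the same $\Omega$. The two markings of the aspherical manifold $\Omega/\rho(\ZZ^{n-1})$ agree on fundamental groups, so they are homotopic.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{lift}]
Consider the cycle of bijections
$$\Tcal_n\xrightarrow{\ \hol\ }\Rep_n\xrightarrow{\ \eta\ }X_n\longrightarrow\Rcal_n\xrightarrow{\ \eqref{cubic}\ }\Ncal_n\xrightarrow{\ \eqref{dev}\ }\Tcal_n.$$
The first four are continuous by Lemmas \ref{holonomy}, \ref{basepoint} and \ref{character} and Proposition \ref{spectral}, respectively. The last is continuous by its formula. The composite is the identity, so the inverse of each map is a composite of the other four. Hence all five are homeomorphisms. This proves Theorem \ref{lift}, and the assertions that $\hol$, $\eta$ and $\nu$ are homeomorphisms.

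Suppose $n\ge3$. Let $u,v$ be $\beta$-orthonormal; by Gram--Schmidt they can be chosen continuously in $\beta$. Putting $w=u$ in \eqref{gauss} and pairing with $v$ gives
\begin{equation}\label{curvature}
\varpi=\beta(K_uv,K_uv)-\beta(K_uu,K_vv).
\end{equation}
So $\varpi$ is a continuous function of $(\beta,c)$. Therefore $\Ncal_n\to\Jcal_n$ is a homeomorphism, and so is $J$.

The criterion for diagonalizability is in Proposition \ref{exist}. Embed $\SP^nV^*$ in a vector space using the coefficients of $\prod(t-\xi_i)$. Then $\Rcal_n$ is a polynomial image of the semi-algebraic set of ordered solutions of \eqref{weights}. It is semi-algebraic by the Tarski--Seidenberg theorem.

By the Cholesky decomposition, $A\mapsto A^tA$ is a homeomorphism $U_n\to\Pcal$. Conditions \eqref{weights} and \eqref{gauss} are preserved when all the data are composed with $A$. So composing the fibers over the standard form with $A\in U_n$ trivializes both $\Rcal_n\to\Pcal$ and $\Jcal_n\to\Pcal$. For fixed $\beta$, substituting \eqref{curvature} turns \eqref{gauss} into homogeneous quadratic equations in $c$, and $\varpi\ge0$ into a homogeneous quadratic inequality. Hence the fiber of $\Jcal_n$ is a closed cone.
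\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
The homotopy $(\beta,tc,t^2\varpi)$ retracts $\Ncal_n$ onto the contractible space $\Pcal$.

Suppose $\varpi=0$, and write $w_i=\lambda_if_i$ with $f_n=e$ and $\lambda_n=0$. After a small perturbation, $\lambda_i\ne0$ for $i<n$. For small $\epsilon>0$, the vector $e'=e+\epsilon\sum_{i<n}f_i/\lambda_i$ has inner product $\epsilon$ with each of the orthogonal vectors $w_1,\dots,w_{n-1},\epsilon f_n$. Apply a small rotation that takes $e'/|e'|$ to $e$. The resulting vectors are orthogonal and have the same positive $e$-coordinate. They give a nearby point of $\Rcal_n$ with $\varpi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nottorus}]
The map is continuous by Lemma \ref{holonomy}. Write $g\in G$ as $g(v)=Av+a$. The holonomy of $g$ conjugates $\rho$ to $\rho\circ A$ on $\ZZ^{n-1}$, and hence on $V$ by uniqueness of the extension. Since $\det A=\pm1$, the triple of $\rho\circ A$ is $(\beta\circ A,c\circ A,\varpi)$. So the image consists of $F$-invariant triples.

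Conversely, for an $F$-invariant triple, $\widehat A=A\oplus I_2$ conjugates $\phi_u$ to $\phi_{Au}$ in \eqref{normal}. Then \eqref{dev} satisfies $\dev(g(v),t)=\rho(a)\widehat A\dev(v,t)$. It is therefore a developing map for $M\times[0,\infty)$, and this gives a continuous right inverse.

It remains to see that every cusp arises this way. By (H) we may take it to be $\Omega/\sigma(G)$, where $\sigma$ agrees on $\ZZ^{n-1}$ with a normal form $\rho$, and $b\in\partial\Omega$. Identify $\partial\Omega$ with $V$ by the orbit map. Then $\sigma(g)$ acts as $v\mapsto g(v)+\delta(g)$, where $\delta:G\to V$ is a cocycle that vanishes on $\ZZ^{n-1}$. So $\delta$ descends to the finite group $F$, and averaging shows that it is a coboundary. Thus after conjugation by an element of $\rho(V)$, the maps $\sigma(g)$ and $\rho(a)\widehat A$ agree on $\partial\Omega$ for all $g$. They are equal because $\partial\Omega$ spans $\RR^{n+1}$. The markings are homotopic as in Lemma \ref{holonomy}.
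\end{proof}

This moduli space is also a trivial bundle over the $F$-invariant forms in $\Pcal$, that is, over the Euclidean similarity structures on $M$. Indeed, fix one such form $\beta_0$. Any other is $\beta_0\circ B$ for a unique positive $\beta_0$-self-adjoint $B$. By uniqueness $B$ commutes with $F$, so composing with $B$ identifies the fibers.

\section{Three Dimensions}

\begin{proof}[Proof of Theorem \ref{three}]
The map $w\mapsto A_w$ is a homeomorphism from the upper half-plane to $U_3$. By Theorem \ref{main}(c) and its proof, it suffices to find the fiber over $\beta=|z|^2$.

Both sides of \eqref{gauss} are alternating in $u,v$, and both are skew-adjoint operators applied to the third vector. Since $\dim V=2$, it follows that \eqref{gauss} is equivalent to the single equation \eqref{curvature}. In the standard basis this reads
$$\varpi=c_{122}(c_{122}-c_{111})+c_{112}(c_{112}-c_{222}).$$
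So the only constraint on $c$ is that this number is non-negative.

Every cubic is uniquely of the form $c/3=\operatorname{Re}(hz^3+rz|z|^2)$. With $h=h_1+ih_2$ and $r=r_1+ir_2$,
$$c_{111}=3(h_1+r_1),\quad c_{122}=r_1-3h_1,\quad c_{112}=-r_2-3h_2,\quad c_{222}=3(h_2-r_2).$$
Substituting gives $\varpi=2\,(9|h|^2-|r|^2)$. Hence the fiber is $\{|r|\le3|h|\}$, which is the cone on the solid torus $\{|h|=1,\ |r|\le3\}$. Moreover $\varpi=0$ exactly when $|r|=3|h|$.
\end{proof}

\section{Appendix: routine proofs}

\begin{proof}[Proof of Lemma \ref{convex}]
A closed orbit of a Lie group is an embedded submanifold, and $V$ acts freely on $\partial\Omega$. This gives the first statement. In particular $\partial\Omega$ is smooth and non-compact.

Since $\partial\Omega$ contains no segment, $\Omega\cap\ker\tau=\{b\}$. Each closed convex set $\Omega\cap\{\tau\le t\}$ is compact. Otherwise it would contain a ray from $b$, on which $\tau$ is bounded and hence zero. It follows that $h_\rho$ is unbounded.

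Choose affine coordinates $(x,\tau)$ centered at $b$, and choose $\epsilon>0$ with $\epsilon|x|^2<1$ on $\Omega\cap\{\tau\le1\}$. On the compact set $\partial\Omega\cap\{\tau\le1\}$, the function $\tau-\epsilon|x|^2$ is zero at $b$ and positive where $\tau=1$. So it has a minimum at a point with $\tau<1$. There $\partial\Omega$ touches a paraboloid from its convex side, so the second fundamental form is definite. By homogeneity it is definite at $b$, where it is proportional to the Hessian of $h_\rho\ge0$.
\end{proof}

\begin{proof}[The two definitions of $\Jcal_n$ agree]
In \cite{BCL2}, $\Jcal_n$ consists of the polynomials $\vartheta_{\lambda,\kappa}\circ A$ up to scale, where $A\in\GL(V)$ and
$$\vartheta_{\lambda,\kappa}(y)=|y|^2+\langle y,\kappa\rangle^2+\frac13\Bigl(\sum_{i=1}^{n-1}\lambda_iy_i^3-\lambda_0\langle y,\kappa\rangle^3\Bigr).$$
Here $0\le\lambda_0\le\dots\le\lambda_{n-1}$, and $\kappa\in[0,1]^{n-1}$ satisfies $\lambda_i\kappa_i=\lambda_0$. We use the representative whose quadratic part is in $\Pcal$. It has the same form, because $t^2\vartheta_{\lambda,\kappa}(y)=\vartheta_{\lambda/t,\kappa}(ty)$ for $t>0$.

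In the proof of Proposition \ref{spectral}, number the basis $f_0,\dots,f_{n-1}$, and set $y_i=\langle f_i,\cdot\rangle$ and $a_i=\langle f_i,e\rangle$. That proof shows that, up to a linear change of variables, our $\Jcal_n$ consists of the restrictions of
$$\sum_{i=0}^{n-1}\bigl(y_i^2+\tfrac13\lambda_iy_i^3\bigr)\qquad\text{to}\qquad\sum_{i=0}^{n-1}a_iy_i=0,$$
where $|a|=1$ and $\lambda_ia_i=s\ge0$ is independent of $i$. Changing the sign of $f_i$ changes the signs of both $\lambda_i$ and $a_i$, so we may assume both are non-negative. Reorder so that $a_0$ is the largest $a_i$, and put $\kappa_i=a_i/a_0\in[0,1]$. Then $\lambda_0=\lambda_i\kappa_i\le\lambda_i$, and we may order the remaining indices so that $\lambda$ is non-decreasing. Eliminating $y_0=-\langle y,\kappa\rangle$ gives $\vartheta_{\lambda,\kappa}$. Conversely, every $\vartheta_{\lambda,\kappa}$ arises by taking $a$ to be the unit vector in the direction $(1,\kappa)$.
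\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL1}
S.~A. Ballas, D.~Cooper, and A.~Leitner.
Generalized cusps in real projective manifolds: classification.
\emph{J. Topol.}, 13:1455--1496, 2020. arXiv:1710.03132.

\bibitem{BCL2}
S.~A. Ballas, D.~Cooper, and A.~Leitner.
The moduli space of marked generalized cusps in real projective manifolds.
arXiv:2008.09553, 2020.

\bibitem{BDHR}
A.~Boralevi, J.~Draisma, E.~Horobe\c{t}, and E.~Robeva.
Orthogonal and unitary tensor decomposition from an algebraic perspective.
arXiv:1512.08031, 2015.

\bibitem{CLT}
D.~Cooper, D.~Long, and S.~Tillmann.
Deforming convex projective manifolds.
\emph{Geom. Topol.}, 22:1349--1404, 2018.

\bibitem{Fox}
D.~J.~F. Fox.
Commutative algebras with nondegenerate invariant trace form and trace-free multiplication endomorphisms.
arXiv:2004.12343, 2020.

\bibitem{HT}
B.~Hassett and Y.~Tschinkel.
Geometry of equivariant compactifications of $\mathbb G_a^n$.
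\emph{Internat. Math. Res. Notices}, 1999(22):1211--1230.

\bibitem{Hil}
R.~Hildebrand.
Centro-affine hypersurface immersions with parallel cubic form.
arXiv:1208.1155, 2012.

\bibitem{Kob}
S.~Kobayashi.
Structure of Riemannian manifolds with parallel cubic form and constant affine curvature.
arXiv:2612.28120, 2026.

\bibitem{Koi}
P.~Koiran.
Orthogonal tensor decomposition and orbit closures from a linear algebraic perspective.
arXiv:1905.05094, 2019.

\bibitem{LW}
A.-M. Li and C.~P. Wang.
Canonical centroaffine hypersurfaces in $\RR^{n+1}$.
\emph{Results Math.}, 20:660--681, 1991.

\bibitem{NS}
K.~Nomizu and T.~Sasaki.
\emph{Affine differential geometry}.
Cambridge University Press, 1994.

\bibitem{Op}
B.~Opozda.
A sectional curvature for statistical structures.
arXiv:1504.01279, 2015.

\bibitem{XL}
R.~Xu and M.~Lei.
Classification of Calabi hypersurfaces with parallel Fubini--Pick form.
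arXiv:2007.02614, 2020.

\end{thebibliography}

\end{document}
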